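\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}

\title{The Severi inequality for stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex stable variety $X$ of dimension $n\ge 2$ and of maximal Albanese dimension, possibly non-normal or reducible, satisfies $K_X^n\ge 2\,n!\,\chi(\omega_X)$. Equality holds exactly for flat double covers of abelian varieties. These are smoothable and give nonsingular points of the moduli stack.
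\smallskip

\noindent{\em 2020 Mathematics Subject Classification:} 14J10, 14J40, 14K12.

\noindent{\bf Keywords:} stable variety, semi-log canonical singularities, Severi inequality, Albanese dimension, smoothing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A {\em stable variety} is a connected complex projective variety $X$ of pure dimension, with semi-log canonical (slc) singularities and ample canonical class. Its {\em strata} are its irreducible components and its slc centres, see \S\ref{ssec: strata}. We say that $X$ has {\em maximal Albanese dimension} if some morphism $a\colon X\to A$ to an abelian variety is generically finite on every stratum. Any finite morphism has this property, and for canonical singularities one recovers the usual notion.

For a canonical model of maximal Albanese dimension one has the Severi inequality $K_X^n\ge 2\,n!\,\chi(\omega_X)$ (\cite{pardini}, \cite{barja}, \cite{zhang}), and the cases of equality are known (see \S\ref{ssec: history}). The compact moduli space contains many more varieties, and one would like to know whether the inequality holds for them as well.

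The two obvious reductions do not answer this question. A stable variety of maximal Albanese dimension need not be smoothable (Remark \ref{rem: nonsmoothable}). Passing to a resolution loses the contribution of the slc centres to $\chi(\omega_X)$, which can be all of it: this happens for two copies of an abelian variety glued along a smooth ample divisor.

Our main result is that both the inequality and the description of the extremal case extend, in every dimension and with no Gorenstein or Cohen--Macaulay assumption.

\begin{thm}\label{thm: severi}
Let $X$ be a stable variety of dimension $n\ge2$ and of maximal Albanese dimension. Then:
\begin{itemize}
\item[{\rm(A)}] $K_X^n\ge 2\,n!\,\chi(\omega_X)$;
\item[{\rm(B)}] equality holds if and only if $X$ is a flat double cover of an abelian variety.
\end{itemize}
\end{thm}

The proof occupies Section \ref{sec: proofs}. For (A) we apply a Clifford inequality for reducible varieties (Section \ref{sec: clifford}) to large \'etale covers of $X$. For (B) we keep track of the higher cohomology in the same computation. Equality determines the top cohomology of small negative twists of $\omega_X$, and the Fourier--Mukai transform then gives the dimension of $A$ and the degree of $a$.

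Part (B) allows us to describe the moduli at the extremal points:

\begin{thm}\label{thm: moduli}
Let $X$ be as in Theorem \ref{thm: severi}, with $K_X^n=2\,n!\,\chi(\omega_X)$.
\begin{enumerate}
\item $X$ is Gorenstein and smoothable;
\item the moduli stack of stable varieties is smooth at $[X]$, of dimension $\binom{n+1}{2}+2^n\chi(\omega_X)-1$.
\end{enumerate}
\end{thm}

\begin{rem}
If $a$ is generically finite only on the irreducible components, then (A) holds with $\chi(\omega_X)$ replaced by $h^0(\omega_X\otimes a^*\alpha)$ for general $\alpha\in\Pic^0(A)$, see Remark \ref{rem: h0}. We do not know whether (A) itself holds in that generality.
\end{rem}

\subsection{The Severi inequality and stable geography}\label{ssec: history}
We recall the earlier results and indicate the origin of the methods we use.
\smallskip

Severi stated the inequality $K^2\ge4\chi$ for surfaces in 1932, with an incorrect argument. It was proved by Manetti \cite{manetti} for smooth surfaces with $K$ ample and by Pardini \cite{pardini} for all minimal surfaces of maximal Albanese dimension. The higher dimensional version is due, independently, to Barja \cite{barja} and Zhang \cite{zhang}. Equality was characterized for surfaces by Barja, Pardini and Stoppino \cite{BPS16} and by Lu and Zuo \cite{lu-zuo}, and in all dimensions in \cite{BPS-eq}. These theorems concern birational invariants of irreducible varieties. They imply (A) when $X$ is log terminal, because then $\chi(\omega_X)$ can be computed on a resolution.

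Other classical inequalities do not survive on stable varieties. The Noether inequality has to be weakened (\cite{liu-rollenske}, \cite{chen-chen}), and there are Gorenstein stable surfaces with $K^2=1$ and $\chi=0$ (\cite{FPR}), which violate the Bogomolov--Miyaoka--Yau inequality.

The use of the covers induced by multiplication on $A$ is Pardini's covering trick \cite{pardini}. Cutting down to curves while comparing successive moving parts is the method of \cite{barja} and \cite{zhang}. Rational twists were introduced in \cite{BPS-lin} and extended to higher cohomology by Jiang and Pareschi \cite{JP}. Our argument for (B) does not rely on the classification in the smooth case, so it also gives another proof of it.

\section{A Clifford inequality}\label{sec: clifford}

Here we bound spaces of canonical forms on a reducible variety by intersection numbers on resolutions of its components. Recall that a scheme is {\em demi-normal} if it is $S_2$ and has at worst nodes in codimension one.

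\begin{assu}\label{assu}
Throughout this section $X$ is a complex projective demi-normal scheme of pure dimension $n\ge1$, not necessarily connected, with irreducible components $X_i$. We fix a base point free Cartier divisor $H$ such that $H^n\cdot X_i\ge2$ for all $i$.
\end{assu}

By Bertini's theorems, a general $X'\in|H|$ is demi-normal and $\omega_X(H)|_{X'}$ is $S_2$. This sheaf agrees with $\omega_{X'}$ in codimension one, hence everywhere, and we get an exact sequence
\begin{equation}\label{eq: adjunction}
0\to\omega_X\to\omega_X(H)\to\omega_{X'}\to0.
\end{equation}
If $n\ge2$, the irreducible components of $X'$ are the $X'\cap X_i$, and $(X',H|_{X'})$ again satisfies Assumption \ref{assu}.

Let $V$ be a space of sections of a twist of $\omega_X$ by a line bundle. We write $I(V)$ for the set of indices $i$ such that $V$ does not vanish identically on $X_i$. For $i\in I(V)$ choose a resolution $Y_i\to X_i$ on which the rational map given by $V$ becomes a morphism. The pull-back $M_i$ of the hyperplane class is the {\em moving part} of $V$ on $X_i$. Pull-backs of divisors to $Y_i$ keep their names; the intersection numbers below do not depend on the choice of $Y_i$. We will often use that $P^n\ge Q^n$ when $P,Q$ are nef and $P-Q$ is $\Q$-linearly equivalent to an effective divisor.

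The next lemma is a linear form of Kneser's addition theorem (cf.\ \cite{HLX}, \cite{beck-lecouvey}). We include the usual proof by the Dyson transform.

\begin{lem}\label{lem: kneser}
Let $R$ be a product of $r$ fields containing $\C$. Let $V,W\subset R$ be finite dimensional subspaces, each containing an invertible element, and let $VW$ be the span of the products. Then
$$\dim VW\ge\dim V+\dim W-r.$$
\end{lem}
\begin{proof}
We may assume $1\in W$, and we argue by induction on $\dim W$. The invertible elements of $V$ span $V$. Suppose that $vW\subset V$ for all of them. Then $WV\subset V$, so every element of $W$ is algebraic over $\C$ by Cayley--Hamilton. Thus $W\subset\C^r$ and the claim follows from $\dim VW\ge \dim V$.

Otherwise pick an invertible $v\in V$ with $vW\not\subset V$, and set $V'=V+vW$, $W'=W\cap v^{-1}V$. Then $1\in W'\subsetneq W$, $V'W'\subset VW$ and $\dim V'+\dim W'=\dim V+\dim W$. We conclude by induction.
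\end{proof}

\begin{prop}\label{prop: clifford}
For every subspace $V\subset H^0(X,\omega_X)$, with moving parts $M_i$, one has
$$\dim V\le\frac1{2\,n!}\sum_{i\in I(V)}(M_i+nH)^n.$$
\end{prop}
\begin{proof}
We may assume $V\ne0$. Let $\cG\subset\omega_X$ be the subsheaf generated by $V$. Replacing $V$ by $H^0(\cG)$ changes neither $I(V)$ nor the $M_i$. We use induction on $n$.
\smallskip

Let $n=1$. Then $\cG$ is torsion free of rank one on the nodal curve $\bigcup_{i\in I(V)}X_i$. Hence $\cG=\nu_*\cM$, where $\nu\colon C\to X$ is a partial normalization of this curve and $\cM$ is a line bundle. Since $V$ generates $\cM$, we have $\deg\cM=\sum\deg M_i$. By duality for the finite map $\nu$, the inclusion $\cG\subset\omega_X$ gives a section of $\omega_C\otimes\cM^{-1}$ that is non-zero on every component of $C$. Set $r=|I(V)|$. Lemma \ref{lem: kneser}, applied in the ring of rational functions of $C$, and Riemann--Roch give
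\begin{align*}
h^0(\cM)+h^0(\omega_C\otimes\cM^{-1})&\le h^0(\omega_C)+r,\\
h^0(\cM)-h^0(\omega_C\otimes\cM^{-1})&=\deg\cM+h^0(\OO_C)-h^0(\omega_C).
\end{align*}
As $h^0(\OO_C)\le r$, adding up we get $2\dim V\le\sum(\deg M_i+2)$. This proves the claim, because $H\cdot X_i\ge2$.
\smallskip

Now let $n\ge2$ and set $V_j=H^0(\cG(-jH))$ for $j\ge0$. We have $H^0(H)\cdot V_{j+1}\subset V_j$. Therefore, for $i\in I(V)$, the integers $j$ with $i\in I(V_j)$ form an interval $0\le j\le m_i$, which is finite because $H$ is big on $X_i$. Choose $Y_i$ so that the moving parts $M_{ij}$ of all these $V_j$ are defined on it. The same inclusion shows that $M_{ij}-M_{i,j+1}-H$ is linearly equivalent to an effective divisor for $j<m_i$.

Only now we choose $X'\in|H|$ general. It contains no associated point of $\omega_X$ or of $\omega_X/\cG$. So restriction to $X'$ gives exact sequences
$$0\to V_{j+1}\to V_j\to H^0\bigl(X',\omega_{X'}(-(j+1)H)\bigr).$$
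Let $W_j$ be the image of $V_j$. Multiplying by a general section of $(j+1)H$, we regard it as a subspace of $H^0(\omega_{X'})$. By generality $I(W_j)=I(V_j)$, the preimage $Y_i'\in|H|$ of $X'$ in $Y_i$ is a resolution of $X'\cap X_i$, and the moving parts of $W_j$ are the $M_{ij}|_{Y'_i}$. Set $P_{ij}=M_{ij}+(n-1)H$. By induction,
$$\dim V=\sum_j\dim W_j\le\frac1{2\,(n-1)!}\sum_{i\in I(V)}\sum_{j=0}^{m_i}P_{ij}^{n-1}\cdot H.$$
The $P_{ij}$ are nef, so
$$nP_{ij}^{n-1}\cdot H\le(P_{ij}+H)^n-P_{ij}^n,\qquad P_{ij}^n\ge(P_{i,j+1}+H)^n\quad(j<m_i).$$
Summing over $j$ gives $n\sum_jP_{ij}^{n-1}\cdot H\le(P_{i0}+H)^n=(M_i+nH)^n$, as required.
\end{proof}

\begin{cor}\label{cor: clifford}
Assume that $K_X$ is $\Q$-Cartier and that $K_X-jH$ is nef, for an integer $j\ge0$. Then
$$h^0(\omega_X(-jH))\le\frac{(K_X+(n-j)H)^n}{2\,n!}.$$
\end{cor}
\begin{proof}
A general section of $jH$ embeds $V=H^0(\omega_X(-jH))$ into $H^0(\omega_X)$. If $mK_X$ is Cartier, the $m$-th powers of the elements of $V$ are sections of $m(K_X-jH)$. Hence $m(K_X-jH-M_i)$ is linearly equivalent to an effective divisor on $Y_i$, and $(M_i+nH)^n\le(K_X+(n-j)H)^n\cdot X_i$. The right hand side is non-negative also for $i\notin I(V)$, so Proposition \ref{prop: clifford} applies.
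\end{proof}

\section{Stable varieties of maximal Albanese dimension}\label{sec: stable}

\subsection{Strata and vanishing}\label{ssec: strata}
Let $X$ be demi-normal, with normalization $\bar X$ and conductor $\bar D\subset\bar X$. Then $X$ is slc if $K_X$ is $\Q$-Cartier and $(\bar X,\bar D)$ is log canonical (\cite[Ch.~5]{kollar}). The {\em slc centres} of $X$ are the images of the log canonical centres of $(\bar X,\bar D)$. In particular, every divisorial component of the singular locus of $X$ is a stratum. We need the following special case of a theorem of Fujino.

\begin{thm}[{\cite[Thm.~1.10]{fujino}}]\label{thm: fujino}
Let $X$ be projective and slc, and let $H$ be a nef Cartier divisor that is big on every stratum. Then $H^i(X,\omega_X(H))=0$ for $i>0$.
\end{thm}

\subsection{The map to the abelian variety}\label{ssec: albanese}
Let $X$ be stable of dimension $n$ and let $a\colon X\to A$ be generically finite on every stratum. Write $\hat A=\Pic^0(A)$ and let $\mathcal P$ be the Poincar\'e bundle.

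We may assume that $a^*\colon\hat A\to\Pic(X)$ is injective. Indeed, translate so that $a(x_0)=0$ for some $x_0\in X$, and let $G=\ker a^*$. The universal line bundle on $X\times\Pic(X)$, trivialized along $x_0$, restricts to $X\times\hat A/G$. It defines a morphism from $X$ to the dual of $\hat A/G$ through which $a$ factors, and we replace $a$ by this morphism. We call such an $a$ {\em primitive}. Since group schemes over $\C$ are reduced, $H^1(\OO_A)\to H^1(\OO_X)$ is then injective too.

Let $g=\dim A$, let $\Theta$ be an ample divisor on $A$ and let $\varphi\colon A\to\hat A$ be the associated isogeny, of degree $\chi(\Theta)^2$. Denote by $[d]$ the multiplication by $d$ on $A$ and by $\Phi$ the Fourier--Mukai functor. For $\cF\in D^b(A)$ and $x\in\Q$, choose $d>0$ with $xd\in\Z$ and set
$$h^i_\cF(x)=d^{-2g}\,h^i\bigl(A,[d]^*\cF\otimes\OO_A(xd^2\Theta)\otimes\alpha\bigr),\qquad\alpha\in\hat A\text{ general}.$$

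\begin{thm}[{\cite[\S2, in particular Cor.~2.6]{JP}}]\label{thm: JP}
The number $h^i_\cF(x)$ does not depend on $d$. For all sufficiently small rational $t>0$ one has
$$h^i_\cF(-t)=\frac{t^g}{\chi(\Theta)}\,Q(1/t),$$
where $Q$ is the Hilbert polynomial of the sheaf $\varphi^*R^i\Phi(\cF)$ with respect to $\Theta$.
\end{thm}

\begin{lem}\label{lem: top}
Let $a$ be primitive and $\cF=Ra_*\omega_X$. Then $h^n_\cF(-t)=t^g\,\Theta^g/g!$ for all sufficiently small rational $t>0$.
\end{lem}
\begin{proof}
The sheaf $\mathcal R=R^n\Phi(\cF)$ is the top direct image on $\hat A$ of $\omega_X\otimes\mathcal P$, pulled back to $X\times\hat A$, so it commutes with base change. Since $X$ is $S_2$, we have $\mathcal Hom(\omega_X,\omega_X)=\OO_X$. Hence $H^n(\omega_X\otimes\mathcal E)$ is dual to $H^0(\mathcal E^\vee)$ for every vector bundle $\mathcal E$.

A section of a numerically trivial line bundle is either zero or nowhere zero on each component of $X$, and $X$ is connected. So the fibre of $\mathcal R$ at $\alpha$ vanishes for $\alpha\ne0$ and has dimension one for $\alpha=0$. If $\mathcal R$ had length at least $2$, its restriction to some non-zero tangent vector $v\in H^1(\OO_A)$ of $\hat A$ would have length $2$. The self-extension $\mathcal E$ of $\OO_X$ with class $a^*v$ would then satisfy $h^0(\mathcal E^\vee)=2$, contradicting $a^*v\ne0$.

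Thus $\mathcal R$ has length one, $Q=\deg\varphi=\chi(\Theta)^2$, and the claim follows from Theorem \ref{thm: JP}.
\end{proof}

\subsection{Double covers}\label{ssec: double}
A flat double cover $a\colon X\to A$ of an $n$-dimensional abelian variety is given by an equation $z^2=b$ in the total space of a line bundle $L$, with $b\in H^0(L^{2})$. One has $a_*\OO_X=\OO_A\oplus L^{-1}$ and $\omega_X=a^*L$. The variety $X$ is stable if and only if $L$ is ample, $b\neq0$ and $(A,\frac12B)$ is log canonical, where $B$ is the divisor of $b$ (cf.\ \cite{alexeev-pardini}). We have
\begin{equation}\label{eq: double}
K_X^n=2L^n,\qquad\chi(\omega_X)=\chi(L)+\chi(\OO_A)=L^n/n!.
\end{equation}
The divisor $B$ may be non-reduced. If $B=2D$ with $D\in|L|$ smooth, then $X$ consists of two copies of $A$ glued along $D$. If $B=2D+R$ with $D$ and $R$ smooth, ample and transversal, then $X$ is irreducible, with double crossings over $D\setminus R$ and pinch points over $D\cap R$.

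\begin{rem}\label{rem: nonsmoothable}
Theorem \ref{thm: moduli}(i) fails without the numerical assumption. Let $C$ be a smooth curve of genus at least $2$ and glue two copies of $C\times C$ along the diagonal $\Delta$. The result is a stable surface $X$ with a finite map to the Albanese variety of $C\times C$. The sheaf $\mathcal Ext^1(\Omega_X,\OO_X)$ is the square of the normal bundle of $\Delta$ and has negative degree, so $X$ is not smoothable (cf.\ \cite{friedman}, \cite{tziolas}).
\end{rem}

\section{Proof of Theorems \ref{thm: severi} and \ref{thm: moduli}}\label{sec: proofs}

\begin{nota}\label{nota}
Let $X$ be as in Theorem \ref{thm: severi} and let $a\colon X\to A$ be primitive and generically finite on every stratum. We take $\Theta$ to be twice a very ample divisor on $A$, and write $\theta=a^*\Theta$ and $K=K_X$. Let $p$ be the Hilbert polynomial $p(s)=\chi(\omega_X(s\theta))$. For $0\le k\le n$ set
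$$c_k=p^{(n-k)}(0),\qquad u_k(t)=\frac{(K-t\theta)^k\cdot\theta^{n-k}}{2\,k!}.$$
Note that $u_k'=-u_{k-1}$ and $c_0=\theta^n=2u_0$. Claim (A) reads $c_n\le u_n(0)$. We fix a rational $\tau>0$ such that $K-\tau\theta$ is ample.
\end{nota}

\subsection{Estimates on \'etale covers}
For $d\ge1$ consider the Cartesian diagram
$$
\begin{CD}
\widetilde X@>{\tilde a}>>A\\
@V{\mu}VV@VV{[d]}V\\
X@>a>>A
\end{CD}
$$
and set $N=d^2$, $\lambda=d^{2g}/N^n$. Let $H=\tilde a^*\Theta'$, where $\Theta'$ is any translate of $\Theta$. The scheme $\widetilde X$ is slc and its strata are the components of the preimages of the strata of $X$. So $H$ is big on each of them, and $(\widetilde X,H)$ satisfies Assumption \ref{assu}.

The divisors $\mu^*\theta$ and $NH$ are algebraically equivalent, and $\mu_*\OO_{\widetilde X}$ is a sum of $d^{2g}$ line bundles pulled back from $\Pic^0(A)$. Hence
\begin{equation}\label{eq: scaling}
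K_{\widetilde X}^k\cdot H^{n-k}=\lambda N^k\,K^k\cdot\theta^{n-k},\qquad\chi(\omega_{\widetilde X}(mH))=\lambda N^np(m/N).
\end{equation}
For the second formula, note that both sides are polynomials in $m$ that agree when $N$ divides $m$.

Let $\widetilde X=T_n\supset T_{n-1}\supset\dots\supset T_0$ be cut out by general members of $|H|$, so that $\dim T_k=k$. By \eqref{eq: adjunction} we have, for all $j\in\Z$, exact sequences
\begin{equation}\label{eq: sequence}
0\to\omega_{T_k}(-jH)\to\omega_{T_k}(-(j-1)H)\to\omega_{T_{k-1}}(-jH)\to0.
\end{equation}
We set
$$h^i_k(j)=h^i\bigl(T_k,\omega_{T_k}(-jH)\bigr),\qquad f^i_k(t)=\frac{h^i_k(\lfloor tN\rfloor)}{\lambda N^k}\quad(0\le t\le\tau).$$
The step functions $f^i_k$ depend on $d$. All terms $O(1/N)$ below are uniform in $t$, in $\Theta'$ and in the choice of the $T_k$.

\begin{lem}\label{lem: estimates}
Let $1\le k\le n$ and $t\in[0,\tau]$. Then:
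\begin{enumerate}
\item $f^0_k(t)\le u_k(t)+O(1/N)$ and $f^0_k(t)\le c_k+O(1/N)$;
\item $c_k\le u_k(0)$;
\item if $k\ge2$, then
$$f^1_k(t)+(u_k-f^0_k)(t)+\int_0^t(u_{k-1}-f^0_{k-1})\le u_k(0)-c_k+O(1/N);$$
\item $\sup f^i_k\le(\tau+1)\sup f^{i-1}_{k-1}$ for $i\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $h^i_k(j)=0$ for $i>0$ and $j<0$. For $k=n$ this is Theorem \ref{thm: fujino}, and for smaller $k$ it follows from \eqref{eq: sequence}. Again by \eqref{eq: sequence}, the polynomial $\chi(\omega_{T_k}(mH))$ is the $(n-k)$-th finite difference of $\chi(\omega_{\widetilde X}(mH))$. So \eqref{eq: scaling} gives
\begin{equation}\label{eq: ck}
h^0_k(-1)=\lambda N^k\bigl(c_k+O(1/N)\bigr),\qquad0\le k\le n.
\end{equation}

(i) The divisor $K_{T_k}-jH=(K_{\widetilde X}+(n-k-j)H)|_{T_k}$ is nef for $0\le j\le\tau N$. Corollary \ref{cor: clifford} and \eqref{eq: scaling} give $h^0_k(j)\le\lambda N^ku_k\bigl((j-n)/N\bigr)$, which is the first bound. The second follows from \eqref{eq: ck}, since $h^0_k(j)$ is non-increasing in $j$.

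(ii) By \eqref{eq: sequence}, $h^0_k(-1)\le h^0_k(0)+h^0_{k-1}(0)\le h^0_k(0)+h^0_{k-1}(-1)$. Divide by $\lambda N^k$, use (i) and \eqref{eq: ck}, and let $d\to\infty$.

(iii) The cohomology sequence of \eqref{eq: sequence} gives
$$h^0_k(j-1)-h^0_k(j)+h^1_k(j)-h^1_k(j-1)\le h^0_{k-1}(j).$$
Sum over $0\le j\le\lfloor tN\rfloor$ and divide by $\lambda N^k$. Since $h^1_k(-1)=0$ and $f^0_{k-1}$ is bounded, we obtain
$$c_k-f^0_k(t)+f^1_k(t)\le\int_0^tf^0_{k-1}+O(1/N).$$
This is the claim, because $u_k(0)=u_k(t)+\int_0^tu_{k-1}$.

(iv) Sum in the same way the inequalities $h^i_k(j)-h^i_k(j-1)\le h^{i-1}_{k-1}(j)$.
\end{proof}

\subsection{The degree of $a$}
In this subsection and in the next one we assume that $K^n=2\,n!\,\chi(\omega_X)$, that is, $c_n=u_n(0)$. We first show that equality passes to the sections $T_k$.

\begin{lem}\label{lem: hilbert}
One has $c_k=u_k(0)$ for $1\le k\le n$. Consequently
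\begin{equation}\label{eq: hilbert}
p(s)=\frac{(K+s\theta)^n+s^n\theta^n}{2\,n!}.
\end{equation}
\end{lem}
\begin{proof}
We use descending induction on $k$. Suppose $c_k=u_k(0)$ with $k\ge2$. By Lemma \ref{lem: estimates}(i), each of the three terms on the left of Lemma \ref{lem: estimates}(iii) is at least $-O(1/N)$. So each of them is $O(1/N)$. In particular
$$\int_0^tu_{k-1}=\int_0^tf^0_{k-1}+O(1/N)\le t\,c_{k-1}+O(1/N).$$
Let $d\to\infty$, divide by $t$ and let $t\to0$. We get $u_{k-1}(0)\le c_{k-1}$, and equality holds by Lemma \ref{lem: estimates}(ii).

The polynomials $p(s)$ and $u_n(-s)$ have the coefficients $c_k/(n-k)!$ and $u_k(0)/(n-k)!$ in degree $n-k$. Since $c_0-u_0=\theta^n/2$, formula \eqref{eq: hilbert} follows.
\end{proof}

The following is the central step in the proof of (B):

\begin{lem}\label{lem: degree}
One has $\dim A=n$ and $\deg a=2$.
\end{lem}
\begin{proof}
The previous proof shows that $f^1_k=O(1/N)$ and $f^0_k=u_k+O(1/N)$ for $2\le k\le n$. By Lemma \ref{lem: estimates}(iv) and induction on $i$, we get $f^i_k=O(1/N)$ whenever $0<i<k$. On the other hand $\sum_i(-1)^if^i_n(t)=p(-t)+O(1/N)$ by \eqref{eq: scaling}. Using \eqref{eq: hilbert} we conclude that
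$$f^n_n(t)=(-1)^n\bigl(p(-t)-u_n(t)\bigr)+O(1/N)=\frac{t^n\theta^n}{2\,n!}+O(1/N).$$

Let $t>0$ be small and rational. Take $d$ with $td\in\Z$ and take the translate $\Theta'$ general. Then $f^n_n(t)=h^n_\cF(-t)$ for $\cF=Ra_*\omega_X$, and this number does not depend on $d$. Letting $d\to\infty$ and applying Lemma \ref{lem: top}, we find
$$\frac{t^g\,\Theta^g}{g!}=\frac{t^n\theta^n}{2\,n!}$$
for all small rational $t>0$. Therefore $g=n$ and $\theta^n=2\Theta^n$.
\end{proof}

\subsection{The finiteness of $a$}
It remains to exclude that $a$ contracts some subvariety. We will use the well-known fact that Lech's inequality \cite{lech} is strict in dimension at least two.

\begin{lem}\label{lem: lech}
Let $R$ be the local ring of a point on a smooth complex variety of dimension $c\ge2$, and let $I\subsetneq R$ be an ideal of finite colength. Then its multiplicity satisfies $e(I)<c!\,\dim_\C R/I$.
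\end{lem}
\begin{proof}
We may regard $I$ as an ideal of $\C[x_1,\dots,x_c]$ supported at the origin. Its initial ideal $J$ for a monomial order has the same colength. Moreover $e(I)\le e(J)$, since $J^m$ is contained in the initial ideal of $I^m$.

Let $\Sigma\subset\mathbb R^c_{\ge0}$ be the union of the orthants $v+\mathbb R^c_{\ge0}$ with $x^v\in J$. The colength of $J$ is the volume of the complement of $\Sigma$, and $e(J)/c!$ is the volume of the complement of its convex hull. As $c\ge2$, the ideal $J$ has two distinct minimal generators $x^v$ and $x^w$. The points of the segment from $v$ to $w$ that are close to $v$ and different from it are not in the closed set $\Sigma$. So the second volume is strictly smaller than the first.
\end{proof}

\begin{lem}\label{lem: finite}
The map $a$ is a flat double cover.
\end{lem}
\begin{proof}
There is an open set $U\subset A$, with complement of codimension at least $2$, over which $a$ is finite and flat of degree $2$. Over $U$ it is given by an equation $z^2=b$ in a line bundle $L$, and $L$ extends to $A$. The divisorial components of the singular locus of $X$ are strata, so they meet $a^{-1}(U)$. Hence $X$ is generically smooth along each prime divisor that is disjoint from $a^{-1}(U)$.

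Let $\eta$ be a non-zero $n$-form on $A$. The rational section $\rho=a^*\eta/z$ of $\omega_X\otimes a^*L^{-1}$ is a generator over $U$. Write $-E$ for its divisor, so that $K\sim a^*L-E$. Then $E$ is $\Q$-Cartier, it is contracted by $a$, and $-E$ is $a$-ample. The negativity lemma \cite[Lem.~3.39]{KM}, applied to the Stein factorization of $\bar X\to A$, gives $E\ge0$.

Over $U$ we have $a_*\omega_X=\OO_U\cdot a^*\eta\oplus L\cdot\rho$. The form $a^*\eta$ is a section of $\omega_X$ in codimension one, hence on all of $X$. It follows that
$$a_*\omega_X=\OO_A\oplus(L\otimes\cI),$$
where $\cI\subset\OO_A$ is the ideal of functions whose pull-back vanishes along $E$ with at least the multiplicities of $E$. The scheme $Z$ defined by $\cI$ has support $a(E)$.

Assume that $E\ne0$, and let $c\ge2$ be the codimension of $Z$. For $s\gg0$ Theorem \ref{thm: fujino} gives $p(s)=h^0(a_*\omega_X(s\Theta))$, that is,
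$$p(s)=\frac{s^n\Theta^n+(L+s\Theta)^n}{n!}-\chi\bigl(L(s\Theta)|_Z\bigr).$$
Comparing with \eqref{eq: hilbert} we get
$$2\,n!\,\chi\bigl(L(s\Theta)|_Z\bigr)=(a^*L+s\theta)^n-(a^*L+s\theta-E)^n.$$
We take the coefficient of $s^{n-c}$. The intersection numbers containing $\theta^{n-c}\cdot a^*L\cdot E$ vanish because $\dim a(E)=n-c$, so
\begin{equation}\label{eq: degZ}
2\,c!\,\deg_\Theta Z=-\theta^{n-c}\cdot(-E)^c.
\end{equation}

Let $Y\to\bar X$ be a resolution such that $\cI\cdot\OO_Y=\OO_Y(-F)$ for a divisor $F$. On $Y$ we have $F\ge E$, and both $-E$ and $-F$ are nef over $A$. The class $\theta^{n-c}\cdot(F-E)$ is represented by an effective cycle contained in finitely many fibres over $A$. Therefore
\begin{equation}\label{eq: EF}
\theta^{n-c}\cdot\bigl((-E)^c-(-F)^c\bigr)=\theta^{n-c}\cdot(F-E)\cdot\sum_{i=0}^{c-1}(-E)^i(-F)^{c-1-i}\ge0.
\end{equation}

Finally let $\Gamma\subset A$ be the intersection of $n-c$ general members of $|\Theta|$, and set $I_x=\cI\cdot\OO_{\Gamma,x}$ for $x\in\Gamma\cap Z$. Then $\deg_\Theta Z$ is the sum of the colengths of the $I_x$. Since $Y\to A$ has degree $2$, we also have $-\theta^{n-c}\cdot(-F)^c=2\sum_xe(I_x)$ (\cite[\S4.3]{fulton}). By \eqref{eq: degZ}, \eqref{eq: EF} and Lemma \ref{lem: lech},
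$$2\,c!\,\deg_\Theta Z\le2\sum_xe(I_x)<2\,c!\,\deg_\Theta Z,$$
a contradiction.

So $E=0$ and $a^*L\sim K$ is ample, hence $a$ is finite. As $X$ is $S_2$, the sheaf $a_*\OO_X$ is reflexive. It agrees with $\OO_A\oplus L^{-1}$ on $U$, hence everywhere, and $a$ is flat.
\end{proof}

\subsection{Conclusion}
We can now assemble the two proofs.

\begin{proof}[Proof of Theorem \ref{thm: severi}]
Claim (A) is Lemma \ref{lem: estimates}(ii) for $k=n$. If equality holds, then $X$ is a flat double cover of $A$ by Lemmas \ref{lem: degree} and \ref{lem: finite}. The converse is \eqref{eq: double}.
\end{proof}

\begin{rem}\label{rem: h0}
Suppose only that $X$ is projective and demi-normal, that $K_X$ is $\Q$-Cartier and nef, and that $a\colon X\to A$ is generically finite on each component. For general $\alpha\in\Pic^0(A)$, semicontinuity gives $d^{2g}h^0(\omega_X\otimes a^*\alpha)\le h^0(\omega_{\widetilde X})$. Applying Corollary \ref{cor: clifford} with $j=0$ and letting $d\to\infty$, we get $K_X^n\ge2\,n!\,h^0(\omega_X\otimes a^*\alpha)$.
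\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: moduli}]
By Theorem \ref{thm: severi} we are in the situation of \S\ref{ssec: double}. Thus $X$ has hypersurface singularities. The system $|2L|$ is free, so moving $B$ to a general member smooths $X$. This proves (i).

Set $\chi=\chi(\omega_X)=h^0(L)$ and $m=\binom{n+1}2+2^n\chi-1$. The polarized abelian variety $(A,L)$ has $\binom{n+1}2$ moduli and $\dim|2L|=2^n\chi-1$. Varying both, we place $X$ in an irreducible $m$-dimensional family of double covers. A smooth member determines its triple $(A,L,B)$ up to isomorphism, because the double cover is its Albanese map. Moreover only finitely many automorphisms of the variety $A$ preserve $L$. So each smooth member occurs at most countably many times in the family, and the moduli stack has dimension at least $m$ at $[X]$.

It remains to show that the tangent space $\Ext^1(\Omega_X,\OO_X)$ has dimension $m$. The dual of the cotangent complex of $a$ is $[a^*L\xrightarrow{2z}a^*L^2]$, in degrees $0$ and $1$. Its direct image is the sum of an acyclic complex $[L\to L]$ and of $[\OO_A\xrightarrow{2b}L^2]\simeq\OO_B(B)[-1]$. A stable variety has no non-zero vector fields, and $H^0(L^{-1})=H^1(L^{-1})=0$ because $n\ge2$. So the triangle of cotangent complexes of $a$ yields an exact sequence
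\begin{multline*}
0\to H^0(T_A)\to H^0(\OO_B(B))\to\Ext^1(\Omega_X,\OO_X)\\
\to H^1(T_A)\xrightarrow{\ \beta\ }H^1(\OO_B(B)),
\end{multline*}
where $\beta$ is induced, up to a non-zero constant, by differentiating $b$. We have $h^0(\OO_B(B))=2^n\chi-1+n$ and $H^1(\OO_B(B))\cong H^2(\OO_A)$. Under this isomorphism $\beta$ is a non-zero multiple of the contraction with $c_1(L)$. Since $L$ is ample, $\beta$ is surjective and its kernel has dimension $n^2-\binom n2=\binom{n+1}2$. As $h^0(T_A)=n$, we get $\dim\Ext^1(\Omega_X,\OO_X)=m$, which proves (ii).
\end{proof}

\end{document}
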